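\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ut}{\tilde u}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Periods of skew diagrams]{Periods of skew diagrams and the size of skew-equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 68R15}
\keywords{Skew Schur function, skew-equivalence, composition of skew diagrams, Pad\'e approximation}

\begin{abstract}
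We describe composition of skew diagrams as a periodicity of their boundary paths, and prove two theorems. First, composition with a centrally symmetric diagram creates no new equalities of skew Schur functions. In particular, a connected diagram is determined by its skew Schur function exactly when it is centrally symmetric. Second, the number of diagrams obtainable from a given one by repeatedly rotating factors is always a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

The skew Schur function $s_D$ is the character of the Schur module of the skew diagram $D$, and its Schur coefficients are Littlewood--Richardson numbers. Two diagrams are \emph{skew-equivalent}, written $D\sim D'$, if $s_D=s_{D'}$. The basic example is $D\sim D^*$, where $D^*$ is the rotation of $D$ by $180$ degrees. Reiner, Shaw and van Willigenburg \cite{RSvW} reduced the description of all binomial relations among skew Schur functions to the description of $\sim$ on connected diagrams. They also conjectured that the size of every class is a power of $2$. Throughout this paper diagrams are connected. The conjecture has to be read in this way, since three inequivalent components can be arranged in six orders.

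For ribbons, Billera, Thomas and van Willigenburg \cite{BTvW} proved that all equivalences arise by writing a ribbon as a composition and reversing some of the factors. Composition was extended to other diagrams in \cite{RSvW}, and then by McNamara and van Willigenburg \cite{MvW}. The latter conjectured that rotating factors accounts for every equivalence, and that the resulting classes have size a power of $2$. That rotating factors does preserve $s_D$ was proved in \cite{MvW} under an extra hypothesis, which was removed in some cases by Yeats \cite{Yeats} and in general by Olson-Harris \cite{OH}. Much less is known about the converse. Apart from ribbons, the closest results concern multiplicity-free skew Schur functions \cite{Gutschwager} and diagrams with a single $2\times k$ or $k\times 2$ block \cite{JinLi}, whose classes have size $1$, $2$ or $4$. The general problem is open; see \cite{ChanPak}.

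In Section~\ref{diagrams} we define the \emph{periods} of a diagram. Each period $m$ gives a factorization $D=\alpha\circ E$ into a diagram $\alpha$ and a \emph{frame} $E$, which is a diagram with a prescribed overlap between its two ends. Our first theorem proves the converse for symmetric frames, with no restriction on the thickness of either factor.

\begin{theorem*}[Theorem \ref{main}]
Let $E$ be a centrally symmetric frame and $\alpha$ any diagram. The diagrams skew-equivalent to $\alpha\circ E$ are exactly the diagrams $\alpha'\circ E$ with $\alpha'\sim\alpha$.
\end{theorem*}

It follows that a class has size $1$ if it contains a centrally symmetric diagram, and even size otherwise. Taking $\alpha$ to be a ribbon gives complete classes of every size $2^\kappa$ whose members contain arbitrarily large squares.

Let $R_m$ be the operation $\alpha\circ E\mapsto\alpha^*\circ E$ belonging to the period $m$. The \emph{orbit} of $D$ is the set of diagrams reachable from $D$ by such operations. A diagram can have unrelated factorizations, so it is not clear that the operations commute. Our second theorem shows that they do.

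\begin{theorem*}[Theorem \ref{orbits}]
The size of every orbit is a power of $2$.
\end{theorem*}

These results fall short of a complete classification. We do not prove that every class is an orbit, and the conjecture of \cite{RSvW} remains open in general. The second theorem shows that it would follow from that statement.

Section~\ref{pade} attaches a system of coordinates to each diagram. Section~\ref{sufficient} treats composition and orbits. Section~\ref{necessary} derives a necessary condition from the lengths of the diagonals, and uses it to prove the first theorem. Section~\ref{classification} records what remains.

\section{Diagrams}\label{diagrams}

\subsection{Sites}
Let $D=\lambda/\mu$ have $\ell$ rows, all nonempty, with $\mu_\ell=0$. Put
\[
A=\{\mu_i+\ell-i:1\le i\le\ell\},\qquad B=\{\lambda_i+\ell-i:1\le i\le \ell\},\qquad N=\lambda_1+\ell-1 .
\]
Then $D$ has $N$ diagonals, which we number $0,\dots,N-1$ from the southwest. Diagonal $k$ has
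\[
\eta(k)=|A\cap[0,k]|-|B\cap[0,k]|
\]
cells. Connected diagrams with $N$ diagonals correspond bijectively to pairs $A,B\subseteq[0,N]$ with $\eta(k)>0$ for $0\le k<N$ and $\eta(N)=0$. We write $D=(A,B)$. Note that $0\in A\setminus B$, that $N\in B\setminus A$, and that $D^*=(N-B,N-A)$. We call $D$ \emph{symmetric} if $D=D^*$.

A \emph{site} is a pair $(i,\epsilon)$ with \emph{position} $i\in[0,N]$ and \emph{side} $\epsilon\in\{0,1\}$. The site $(i,0)$ is \emph{occupied} if $i\in A$, and $(i,1)$ is occupied if $i\notin B$. The other sites are \emph{vacant}. We identify $D$ with its set of occupied sites. Thus
\[
\eta(k)=\#\{\text{occupied sites at positions}\le k\}-(k+1).
\]
The \emph{mirror image} of $(i,\epsilon)$ is $(i,\epsilon)^\vee=(N-i,1-\epsilon)$. A site is occupied in $D^*$ exactly when its mirror image is vacant in $D$.

\subsection{Periods and frames}

\begin{definition}
An \emph{$m$-track} is the set of sites on one side whose positions lie in one residue class modulo $m$. It is \emph{full} if all its sites are occupied, \emph{empty} if all are vacant, and \emph{mixed} otherwise. An integer $m$ with $1\le m\le N$ is a \emph{period} of $D$ if at most two $m$-tracks are mixed.
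\end{definition}

\begin{lemma}\label{period}
Let $m$ be a period of $D$, and write $N=nm+t$ with $0\le t<m$.
\begin{enumerate}
\item[(i)] Exactly two tracks $T_0,T_1$ are mixed and exactly $m-1$ are full. Moreover $\eta(m-1)=\eta(t)=1$.
\item[(ii)] Each of $T_0,T_1$ has $n+1$ sites. Read as sides $0$ and $1$, they form a connected diagram $\alpha$ with $n$ diagonals.
\item[(iii)] Writing any connected diagram $\alpha'$ with $n'$ diagonals on $T_0,T_1$, and keeping the other tracks full or empty, gives a connected diagram with $n'm+t$ diagonals.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $m$ consecutive positions meet each track once. The first $m$ positions contain $m+\eta(m-1)\ge m+1$ occupied sites, and the last $m$ contain $m-\eta(N-m)\le m-1$. Hence there are exactly two mixed tracks and $m-1$ full ones, $\eta(m-1)=1$, and each mixed track begins with an occupied site and ends with a vacant one.

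Let $z(k)$ count the vacant sites of $T_0\cup T_1$ at positions at most $k$. Then
\begin{equation}\label{height}
\eta(jm+i)=\eta(i)+j-z(jm+i)\qquad(0\le i<m).
\end{equation}
Let $w\le2$ be the number of mixed tracks with a site in $[nm,N]$, so that $z(N)-z(nm-1)=w$. Since $\eta(N)=0$, equation \eqref{height} gives $\eta(nm-1)=w-\eta(t)$. Both $\eta(nm-1)$ and $\eta(t)$ are positive, so $w=2$ and $\eta(t)=1$. It also gives $\eta_\alpha(j)=\eta((j+1)m-1)>0$ for $j<n$, and $\eta_\alpha(n)=n+1-z(N)=0$. This proves (i) and (ii).

For (iii), equation \eqref{height} holds for the new set of sites, with functions $\eta'$ and $z'$. For $j<n'$ we have $z'(jm+i)\le j+1-\eta_{\alpha'}(j)\le j$, so $\eta'(jm+i)\ge\eta(i)>0$. Since $\eta_{\alpha'}(n'-1)=\eta_\alpha(n-1)=1$ and the last sites of the mixed tracks are vacant, $\eta'(n'm+i)=\eta(nm+i)$ for $0\le i\le t$.
\end{proof}

\begin{definition}
The \emph{frame} $E$ of the period $m$ consists of $m$, $t$, the set of full tracks, and the ordered pair $(T_0,T_1)$. The diagram in Lemma~\ref{period}(iii) is denoted by $\alpha'\circ E$. For $D=\alpha\circ E$ we put $R_mD=\alpha^*\circ E$.
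\end{definition}

Exchanging the two sides commutes with rotation, so $R_mD$ does not depend on the order of $T_0,T_1$. Clearly $m$ is a period of $R_mD$ and $R_mR_mD=D$. Also $R_1D=D^*$.

Let $E^*$ be the frame whose full tracks are the mirror images of the empty tracks of $E$, and whose mixed tracks are $(T_1^\vee,T_0^\vee)$. Then
\begin{equation}\label{rotate}
(\alpha\circ E)^*=\alpha^*\circ E^*.
\end{equation}
We call $E$ \emph{symmetric} if $E=E^*$. This happens exactly when the diagram $\square\circ E$ is symmetric, where $\square$ is a single cell.

\begin{example}\label{examples}
Every diagram with $N$ diagonals has the period $N$, and so defines a frame with $t=0$. Take the mixed tracks in the order of their sides. If one factor is a ribbon, we recover the compositions $\alpha\circ D$ and $D\circ\beta$ of \cite{RSvW}.

The diagram $(4,3)/(1)$ has $A=\{0,2\}$ and $B=\{3,5\}$. It also has the period $4$, with $t=1$. This frame is symmetric, and gives the amalgamated composition along one cell of \cite[\S7.2]{RSvW}.

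The diagram $(2,1)$ has the period $2$, with both mixed tracks on side $0$. This frame is not symmetric, and its compositions are the shapes $\lambda/\mu$ with $\lambda$ a staircase.
\end{example}

\begin{remark}\label{dictionary}
Frames are the boundary-path counterpart of the diagrams $WOW$ of \cite{MvW}. The overlap $W$ has $t$ diagonals, and the four ways of attaching $W$ correspond to the sides on which the two mixed tracks lie. We mention this only for comparison. Our theorems are stated and proved for frames, and do not depend on it.
\end{remark}

\begin{lemma}\label{tower}
Let $D=\alpha\circ E$, where $E$ has period $d$. Then $dp$ is a period of $D$ if and only if $p$ is a period of $\alpha$. In that case $R_{dp}D=(R_p\alpha)\circ E$.
\end{lemma}

\begin{proof}
The $dp$-tracks inside the two mixed $d$-tracks are the $p$-tracks of $\alpha$, and no other $dp$-track is mixed. Also $dp\le N$ if and only if $p\le\lfloor N/d\rfloor$.
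\end{proof}

\section{Skew Schur functions and Pad\'e approximation}\label{pade}

Let $h_0,h_1,\dots$ be indeterminates, with $h_i=0$ for $i<0$, and put $H=\sum_ih_iz^i$. We write $f_i$ for the coefficient of $z^i$ in a series $f$. The Jacobi--Trudi identity says that $s_D$ is the value at $h_0=1$ of
\[
\det(h_{b-a})_{b\in B,\,a\in A}.
\]
We use three facts from \cite{RSvW}: equivalent diagrams have the same number of rows (Proposition 6.2), $s_D$ is irreducible in $\ZZ[h_1,h_2,\dots]$ for connected $D$ (Corollary 6.3, with the corrected proof in the arXiv version), and $D\sim D^*$.

Let $Y$ be a set of sites. A \emph{solution on $Y$} is a pair $(u,\ut)$ of polynomials of degree at most $N$ such that
\[
Hu\equiv\ut\pmod{z^{N+1}},
\]
where $u_i=0$ unless $(i,0)\in Y$, and $\ut_i=0$ unless $(i,1)\in Y$. If $|Y|=N+1$, define $A$, $B$ and $\eta$ from $Y$ as before. After any specialization of the $h_i$, a nonzero solution exists exactly when the determinant above vanishes. If $\eta\ge0$, that determinant is a nonzero polynomial, because at $h_0=1$ it is the skew Schur function of a possibly disconnected diagram.

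\begin{lemma}\label{coordinates}
Let $D=(A,B)$ have $N$ diagonals, and let $K=\QQ(h_0,\dots,h_{N-1})$.
\begin{enumerate}
\item[(i)] There is a unique $u\in K[z]$ supported on $A$ with $u_0=1$ and $(Hu)_b=0$ for $b\in B\setminus\{N\}$. We have $(Hu)_N=h_N-g_D$ with $g_D\in K$. Setting $h_N=g_D$ gives a solution $(u,\ut)$ on $D$, which we call \emph{the solution of $D$}.
\item[(ii)] The $N$ coefficients of $(u,\ut)$ at the occupied sites other than $(0,0)$ are algebraically independent and generate $K$. We call them the \emph{coordinates} of $D$.
\item[(iii)] If $D'\sim D$, then $D'$ has $N$ diagonals. For $D'$ with $N$ diagonals, the following are equivalent: $D'\sim D$; $g_{D'}=g_D$; there is a nonzero solution on $D'$ when $h_N=g_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minor $c_D$ with row $N$ and column $0$ deleted does not involve $h_N$. It is nonzero, since it belongs to a set of sites with height function $\eta-1\ge0$ on $[0,N-1]$. This gives (i), and by Cramer's rule the full determinant is $\pm c_D(h_N-g_D)$.

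The coordinates generate $K$ because $H\equiv\ut/u$. As $K$ has transcendence degree $N$, they are independent.

For (iii), $h_N$ is the last variable occurring in $s_D$, so $s_D$ determines $N$. It determines $g_D$ at $h_0=1$, and hence determines $g_D$, which is homogeneous of degree $1$. Conversely, if $g_D=g_{D'}$, then the irreducible polynomials $s_D$ and $s_{D'}$ have a common root as polynomials in $h_N$. They therefore agree up to sign, and both are Schur positive. The last condition says that $c_{D'}(g_D-g_{D'})=0$.
\end{proof}

\section{Sufficient conditions}\label{sufficient}

\subsection{Composition}
The implication from right to left in the next proposition is the counterpart for frames of results in \cite{RSvW,MvW,OH}. We include a proof because we also need its converse and the form of the solution.

\begin{proposition}\label{composition}
Let $E$ be a frame of period $m$. Then $\alpha\circ E\sim\alpha'\circ E$ if and only if $\alpha\sim\alpha'$. In that case the solution of $\alpha'\circ E$ is
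\[
\rho(z^m)\,(u,\ut)\bmod z^{N+1},\qquad \rho\in1+qK_0[q],
\]
where $(u,\ut)$ is the solution of $\alpha\circ E$ and $K_0$ is the field generated by its coordinates on the mixed tracks.
\end{proposition}

\begin{proof}
Either equivalence forces $\alpha$ and $\alpha'$ to have the same number $n$ of diagonals. Set $h_N=g_{\alpha\circ E}$. List the coefficients of $(u,\ut)$ along $T_0$ and $T_1$ as polynomials $U(q)$ and $\tilde U(q)$ of degree at most $n$. By Lemma~\ref{coordinates}(ii), the pair $(U,\tilde U)/U(0)$ is supported on $\alpha$ and has algebraically independent coefficients, apart from the initial $1$. It is therefore a copy of the solution of $\alpha$, with $\Phi=\tilde U/U\bmod q^{n+1}$ in the role of $H$.

Suppose that $\alpha\sim\alpha'$. Then there is a solution $(U',\tilde U')$ on $\alpha'$ for the same $\Phi$, defined over $K_0$, with $U'(0)=U(0)$. Put $\rho=U'/U\bmod q^{n+1}$. Multiplication by $\rho(z^m)$ acts on each track separately, and the mixed tracks have exactly $n+1$ sites. Hence $\rho(z^m)(u,\ut)$ is a solution on $\alpha'\circ E$. By Lemma~\ref{coordinates}, the two compositions are equivalent and this is the solution of $\alpha'\circ E$.

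For the converse, let $Y$ be the union of $T_1$ and the full tracks, and let $r_0$ be the first position of $T_0$. Its height function is $\eta_Y(jm+i)=\eta(i)-1$ for $r_0\le i<m$, and $\eta_Y(jm+i)=\eta(i)$ for $0\le i<r_0$. This is nonnegative, and vanishes at $m-1$ and at $N$. The determinant of $Y$ is thus nonzero and block triangular, with blocks that do not involve $h_N$. So there is no nonzero solution on $Y$, even with $h_N=g_{\alpha\circ E}$.

It follows that a solution on $Y\cup T_0$ is determined by its coefficients on $T_0$. Since $U(0)\ne0$, every such solution has the form $\rho(z^m)(u,\ut)$. If $\alpha\circ E\sim\alpha'\circ E$, this applies to the solution of $\alpha'\circ E$. Then $\rho\,(U,\tilde U)$ is a nonzero solution on $\alpha'$ for $\Phi$, and $\alpha\sim\alpha'$.
\end{proof}

In particular $R_mD\sim D$, so every class is a union of orbits.

\subsection{Orbits}
Diagrams with at most two diagonals are symmetric, so $R_mD=D$ when $m>N/3$. Let $\mathcal P(D)$ be the set of periods $m\le N/3$. The following lemma replaces the unique factorization of ribbons in \cite{BTvW}. It is a variant of the theorem of Fine and Wilf \cite{FineWilf}, that a sequence of length at least $p+p'-1$ with coprime periods $p$ and $p'$ is constant.

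\begin{lemma}\label{incomparable}
If $m,m'\in\mathcal P(D)$ and neither divides the other, then $R_mD=R_{m'}D$.
\end{lemma}

\begin{proof}
Write $m=dp$ and $m'=dp'$, where $p>p'\ge2$ are coprime. Regard a $d$-track as a sequence $c_0,\dots,c_L$ of zeros and ones, with $1$ for occupied. Then $L+1\ge3p$. Say that the track has \emph{type} $(s,s')$ if it contains $s$ mixed $m$-tracks and $s'$ mixed $m'$-tracks. Put
\[
e(i)=c_i-c_{i+p},\qquad e'(i)=c_i-c_{i+p'}.
\]
The support of $e$ meets exactly $s$ classes modulo $p$, and that of $e'$ meets exactly $s'$ classes modulo $p'$. A track of type $(0,0)$ is constant by the theorem of Fine and Wilf.

\emph{Step 1: types $(1,0)$, $(0,1)$ and $(2,0)$ do not occur.}
Suppose $s'=0$ and $s>0$. Then $e$ is nonzero and $p'$-periodic, on a range of at least $2p$ terms. If $e(i)\neq0$, then $e$ is also nonzero at $i+p'$ or $i-p'$, so $s=2$. The same argument with $p$ and $p'$ exchanged excludes type $(0,1)$.

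The sum of $e$ over a period vanishes, so $e$ is nonzero at two distinct points $i_1,i_2\in[0,p')$, and hence also at $i_1+p'$ and $i_2+p'$. These four points meet only two classes modulo $p$. Thus $i_1+p'\equiv i_2$ and $i_2+p'\equiv i_1$, so $p$ divides $2p'$. This is impossible because $p\ge3$ is coprime to $p'$.

\emph{Step 2: type $(2,2)$ does not occur.}
If it did, all other $d$-tracks would be constant, and each would contain $0$ or $p$ full $m$-tracks. The track of type $(2,2)$ contains at most $p-2$. But the total is $m-1\equiv p-1\pmod p$.

There are two mixed $m$-tracks and two mixed $m'$-tracks in all. By Steps 1 and 2, two $d$-tracks have type $(1,1)$ and the rest are constant.

\emph{Step 3: a track of type $(1,1)$ is constant outside one class modulo $pp'$.}
Let the mixed classes be $r$ modulo $p$ and $r'$ modulo $p'$, and let $\Gamma$ be their intersection. We have
\[
e(j)-e(j+p')=e'(j)-e'(j+p)\qquad(0\le j\le L-p-p').
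\]
Suppose $e'(i)\ne0$. Since $L-p-p'\ge p-1$, we may take $j=i$ or $j=i-p$, and the right side is then nonzero. So $i$ or $i+p'$ is congruent to $r$ modulo $p$, and therefore lies in $\Gamma$. In other words, $c_i=c_{i+p'}$ whenever neither index is in $\Gamma$.

It follows that the constant classes $r+p',r+2p',\dots,r+(p-1)p'$ modulo $p$ all carry the same value $\kappa$. An index $i\equiv r$ outside $\Gamma$ has a neighbour $i\pm p'$ in one of these classes, so $c_i=\kappa$ as well.

\emph{Step 4.}
Let $\kappa_0\le\kappa_1$ be the values for the two tracks of type $(1,1)$. Counting full $m$-tracks gives $(p-1)(\kappa_0+\kappa_1)\equiv-1\pmod p$, so $\kappa_0=0$ and $\kappa_1=1$. Now $d$ is a period. Write $D=\alpha\circ E$ for this period, with the track of value $\kappa_0$ as $T_0$, and let $\alpha=(A_\alpha,B_\alpha)$ have $n$ diagonals. Each of $A_\alpha,B_\alpha$ lies in one class modulo $pp'$, so
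\[
A_\alpha\subseteq pp'\ZZ,\qquad B_\alpha\subseteq n-pp'\ZZ .
\]
The frames of $\alpha$ for the periods $p$ and $p'$ are therefore symmetric. By \eqref{rotate}, $R_p\alpha=\alpha^*=R_{p'}\alpha$, and Lemma~\ref{tower} finishes the proof.
\end{proof}

\begin{theorem}\label{orbits}
The set $\mathcal P(D)$ is constant on each orbit, and the operations $R_m$ with $m\in\mathcal P(D)$ act on the orbit as commuting involutions. Consequently the size of every orbit is a power of $2$. For $N\ge3$ it is at most $2N/3$.
\end{theorem}

\begin{proof}
Let $m,m'\in\mathcal P(D)$. We claim that $R_mD$ and $R_{m'}D$ have both periods, and that $R_mR_{m'}D=R_{m'}R_mD$.

Suppose $m'=mp$, and write $D=\alpha\circ E$ for the period $m$. By \eqref{rotate}, $p$ is a period of $\alpha^*$ and $R_p(\alpha^*)=(R_p\alpha)^*$. The claim follows from Lemma~\ref{tower}. If neither period divides the other, then $R_mD=R_{m'}D$ by Lemma~\ref{incomparable}. This diagram has both periods, and both products equal $D$.

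Thus $\mathcal P(D)\subseteq\mathcal P(R_mD)$, and equality holds because $R_m$ is an involution. An elementary abelian $2$-group therefore acts transitively on the orbit. Periods that act differently must divide one another, so there are at most $1+\log_2(N/3)$ distinct generators.
\end{proof}

\section{Necessary conditions}\label{necessary}

\subsection{Lengths of diagonals}
For $D=(A,B)$ with $N\ge2$ diagonals, put
\[
V=A\cap B,\qquad A^\circ=A\setminus V,\qquad B^\circ=B\setminus V,\qquad \partial D=(A^\circ,B^\circ-1).
\]
The sets $A^\circ$ and $B^\circ$ are the positions at which $\eta$ rises and falls, so $\partial D$ depends only on the lengths of the diagonals of $D$. Its height function is $\min(\eta(k),\eta(k+1))$. Hence $\partial D$ is a connected diagram with $N-1$ diagonals. Deleting the rows and columns of a Jacobi--Trudi matrix that contain a $1$ is the operation used by Clifford and Stanley \cite{CS} to compute bottom Schur functions. We need the next term of the expansion too.

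For $\partial D$ and $(\partial D)^*$ we use the series $H^\circ=h_1+h_2z+\cdots$ in place of $H$. Let $(u^\circ,\ut^\circ)$ and $(u^*,\ut^*)$ be their solutions, and let $g^\circ$ be their common value of $g$. For $1\le v\le N-1$ put
\[
p_v=\ut^\circ_{v-1},\qquad p^*_v=\ut^*_{v-1}.
\]
These lie in $\QQ(h_1,\dots,h_{N-1})$. If $v\notin B^\circ$, then $p_v$ is a coordinate of $\partial D$.

\begin{proposition}\label{expansion}
As a series in $h_0^{-1}$,
\[
g_D=g^\circ+h_0^{-1}\sum_{v\in V}p_v\,p^*_{N-v}+O(h_0^{-2}).
\]
Consequently, if $D\sim D'$ and primes denote the data of $D'$, then $\partial D\sim\partial D'$, $|V|=|V'|$, and
\begin{equation}\label{firstorder}
\sum_{v\in V}p_v\,p^*_{N-v}=\sum_{v\in V'}p'_v\,p'^{\,*}_{N-v}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\varepsilon=h_0^{-1}$ and $G=H-h_0=zH^\circ$, and keep $h_N$ indeterminate. The polynomial $u$ of Lemma~\ref{coordinates}(i) is defined by
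\[
(Gu)_b=0\quad(b\in B^\circ\setminus\{N\}),\qquad u_v+\varepsilon\,(Gu)_v=0\quad(v\in V).
\]
At $\varepsilon=0$ this system is nonsingular, with solution $u^\circ$. Hence $u_v=-\varepsilon p_v+O(\varepsilon^2)$ for $v\in V$.

The polynomial $u^*$ is supported on $N-B^\circ$. It satisfies $(Gu^*)_{N-a}=0$ for $a\in A^\circ\setminus\{0\}$, and $(Gu^*)_N=h_N-g^\circ$. We compute $(Guu^*)_N$ in two ways:
\begin{align*}
\sum_{b\in B^\circ}u^*_{N-b}(Gu)_b&=(Gu)_N=h_N-g_D,\\
\sum_{a\in A}u_a(Gu^*)_{N-a}&=h_N-g^\circ+\sum_{v\in V}u_v\,p^*_{N-v}.
\end{align*}
This proves the expansion. If $D\sim D'$, Lemma~\ref{coordinates}(iii) gives $\partial D\sim\partial D'$ and \eqref{firstorder}. Finally, $|V|$ is the number of rows of $D$ minus the number of rows of $\partial D$.
\end{proof}

\subsection{Symmetric frames}
The operation $\partial$ shortens a diagram, so we need a form of symmetry that still makes sense when $m>N$.

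\begin{definition}
Let $m\ge1$, $A_0\subseteq\ZZ/m$ and $r\in(\ZZ/m)\setminus A_0$. A diagram $(A,B)$ with $N$ diagonals is \emph{adapted} to $(m,A_0,r)$ if, for every $i\in[0,N]$ with $i\not\equiv r\pmod m$,
\[
i\in A\iff (i\bmod m)\in A_0\iff N-i\in B .
\]
\end{definition}

The rotation of an adapted diagram is adapted to the same data. If $m\le N$, then $m$ is a period of every adapted diagram. By Lemma~\ref{period} its mixed tracks are the class $r$ on side $0$ and the class $N-r$ on side $1$. So all adapted diagrams with $N$ diagonals have the same frame, and this frame is symmetric. Conversely, a composition with a symmetric frame is adapted to suitable data, because mirror tracks lie on opposite sides.

If $m>N$, at most one index $i$ is exempt from the condition. As $|A|=|B|$, we have $i\in A$ if and only if $N-i\in B$ for this index too. In this case an adapted diagram is symmetric, and is determined by $N$ and its number of rows.

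\begin{proposition}\label{adapted}
If $D$ is adapted to $(m,A_0,r)$ and $D'\sim D$, then $D'$ is adapted to $(m,A_0,r)$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Put $B_0=N-A_0$ and $s=N-r$ in $\ZZ/m$. Call a position \emph{plain} if it is congruent to neither $r$ nor $s$. A plain position lies in $A$ or $B$ according as its residue lies in $A_0$ or $B_0$. In particular, the set of plain elements of $V$ is invariant under $v\mapsto N-v$.

\emph{Step 1: $\partial D$ is adapted.} There are three cases.
\begin{enumerate}
\item[(a)] Suppose $r=s$. Then $\partial D$ is adapted to $(m,A_0\setminus B_0,r)$.
\item[(b)] Suppose $r\ne s$ and $r\notin B_0$, so that $s\notin A_0$. Then $A$ misses the class $s$, and $B$ misses the class $r$. Hence every element of $V$ is plain, and $\partial D$ is adapted to $(m,A_0\setminus B_0,r)$.
\item[(c)] Suppose $r\ne s$ and $r\in B_0$, so that $s\in A_0$. Then $A$ contains the class $s$, and $B$ contains the class $r$. Hence $A^\circ$ misses the class $r$, $B^\circ$ misses the class $s$, and $V$ contains every position of these two classes that is outside $A^\circ\cup B^\circ$. Now $\partial D$ is adapted to $(m,A_0\setminus(B_0\cup\{s\}),s)$.
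\end{enumerate}
By Proposition~\ref{expansion} and induction, $\partial D'$ is adapted to the same data as $\partial D$. In particular $A'^\circ$ agrees with $A^\circ$, and $B'^\circ$ with $B^\circ$, at all plain positions.

\emph{Step 2: $V$ and $V'$ agree at the plain positions.}
The four diagrams $\partial D$, $(\partial D)^*$, $\partial D'$ and $(\partial D')^*$ are equivalent and adapted to the same data. If $m\le N-1$, they have the same frame. Let $K_0$ be the field generated by the coordinates of $\partial D$ on its mixed tracks. By Proposition~\ref{composition}, each of the sequences $p^*_w$, $p'_w$, $p'^{\,*}_w$ has the form
\begin{equation}\label{triangular}
p_w+\sum_{j\ge1}\rho_j\,p_{w-jm}\qquad(\rho_j\in K_0),
\end{equation}
where $p_w=0$ for $w\le0$. If $m>N-1$, the four diagrams are equal, and \eqref{triangular} holds with $K_0=\QQ$ and all $\rho_j=0$.

Both sides of \eqref{firstorder} are thus polynomials over $K_0$ in the remaining coordinates of $\partial D$, which are algebraically independent over $K_0$. Let $v$ be a plain position outside $A^\circ\cup B^\circ$. Then $N-v$ is another such position, or is $v$ itself. The mixed track of $\partial D$ on side $1$ carries the $p_w$ with $w$ in one of the classes $r,s$. So $p_v$ and $p_{N-v}$ are among the remaining coordinates.

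We extract the coefficient of $p_vp_{N-v}$ in \eqref{firstorder}. Its two indices have sum $N$, while any term involving some $\rho_j$ has indices with a smaller sum. We obtain
\[
|V\cap\{v,N-v\}|=|V'\cap\{v,N-v\}| .
\]
Since $V$ contains both or neither of $v$ and $N-v$, the set $V'$ agrees with $V$ at $v$. A plain position in $A^\circ\cup B^\circ$ belongs to neither set. Hence $D$ and $D'$ agree at every plain position.

\emph{Step 3: the classes $r$ and $s$.}
In case (a) there is nothing more to prove. Otherwise we use $|V|=|V'|$. By Step 2, $V$ and $V'$ have equally many elements in the union of the classes $r$ and $s$.

In case (b) this number is zero. Since $A'^\circ$ misses the class $s$ and $B'^\circ$ misses the class $r$, so do $A'$ and $B'$ respectively. Thus $D'$ is adapted.

In case (c), the sets $A^\circ\cup B^\circ$ and $A'^\circ\cup B'^\circ$ have the same size, because $\partial D$ and $\partial D'$ have the same number of rows. They agree at plain positions, so they leave equally many positions of the classes $r$ and $s$ uncovered. The set $V$ contains all of the positions left by the first, so $V'$ contains all of those left by the second. Since $A'^\circ$ misses the class $r$, that class lies in $B'^\circ\cup V'=B'$. Likewise the class $s$ lies in $A'$. Again $D'$ is adapted.
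\end{proof}

\begin{theorem}\label{main}
Let $E$ be a symmetric frame and $\alpha$ any diagram. Then $D\sim\alpha\circ E$ if and only if $D=\alpha'\circ E$ for some $\alpha'\sim\alpha$.
\end{theorem}

\begin{proof}
If $D\sim\alpha\circ E$, then Proposition~\ref{adapted} shows that $D=\alpha'\circ E$ for some $\alpha'$. Now apply Proposition~\ref{composition}.
\end{proof}

\begin{corollary}\label{symmetric}
A symmetric diagram is skew-equivalent only to itself. Every class containing no symmetric diagram has even size.
\end{corollary}

\begin{proof}
A symmetric diagram is $\square\circ E$ for its symmetric frame $E$ of period $N$, and $\square$ is equivalent only to itself. On any other class, rotation is an involution without fixed points.
\end{proof}

\begin{corollary}\label{ribbons}
Let $E$ be a symmetric frame. If the class of $\alpha$ is a single orbit, then so is the class of $\alpha\circ E$, and the two have the same size. This holds in particular for every ribbon $\alpha$.
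\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{main} and Lemma~\ref{tower}. By \cite[Theorem 4.1]{BTvW}, a ribbon equivalent to $\alpha$ is obtained by reversing some factors in a factorization $\alpha=\beta_1\circ\cdots\circ\beta_k$. The operation $R_m$ with $m=|\beta_{i+1}|\cdots|\beta_k|$ reverses the first $i$ factors, and these operations generate all such reversals.
\end{proof}

\begin{example}
The ribbon $\alpha=(1,2)\circ\cdots\circ(1,2)$ with $\kappa$ factors has a class of size $2^\kappa$ \cite{BTvW}. The class of $\alpha\circ E$ therefore has exactly $2^\kappa$ elements for every symmetric frame $E$. One may take for $E$ a square of any size, or the overlapping frame on $(4,3)/(1)$ from Example~\ref{examples}.
\end{example}

We can also draw a conclusion when only the lengths of the diagonals are symmetric.

\begin{corollary}
Suppose that the lengths of the diagonals of $D$ form a palindrome, and let $D'\sim D$. Then $D'$ has the same sequence of diagonal lengths, and $|V'\cap\{v,N-v\}|=|V\cap\{v,N-v\}|$ for every $v$.
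\end{corollary}

\begin{proof}
We may assume $N\ge2$. The hypothesis says that $\partial D$ is symmetric, so $\partial D'=\partial D$ by Proposition~\ref{expansion} and Corollary~\ref{symmetric}. Hence $p=p^*=p'=p'^{\,*}$. For $v\notin A^\circ\cup B^\circ$, compare the coefficients of $p_vp_{N-v}$ in \eqref{firstorder}. For other $v$, both intersections are empty.
\end{proof}

\section{Towards a complete classification}\label{classification}

In the language of periods, the classification proposed in \cite[Conjecture 5.7]{MvW} takes the following form.

\begin{conjecture}\label{conj}
Every skew-equivalence class of connected diagrams is a single orbit.
\end{conjecture}

By Theorem~\ref{orbits}, this implies the power-of-$2$ conjecture of \cite{RSvW}, and also that a class of diagrams with $N\ge 3$ diagonals has at most $2N/3$ elements. By Corollaries~\ref{symmetric} and~\ref{ribbons}, both conjectures hold for all symmetric diagrams and for all compositions of a ribbon with a symmetric frame. By Theorem~\ref{main} and Corollary~\ref{ribbons}, a smallest counterexample to either has no symmetric frame of period greater than $1$.

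Our argument stops at a definite point. Step 2 of Proposition~\ref{adapted} uses the fact that the solutions of a diagram and of its rotation differ by a factor that depends only on the coordinates on the mixed tracks. For a frame that is not symmetric, this factor can involve the other coordinates as well. We do not know how to separate the terms of \eqref{firstorder} in that case.

\end{document}
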